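\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\inv}{inv}
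\newcommand{\AAb}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gbar}{\overline{G}}
\newcommand{\Ghat}{\widehat{G}}

\title[The local-global principle for Galois descent]{The local-global principle
for Galois descent of abelian varieties, hypersurfaces and dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11G10 ; 14G12 ; 14K10 ; 11G18 ; 37P45}
\keywords{Galois descent ; field of moduli ; field of definition ; Hasse
principle ; abelian variety ; dynamical system}

\begin{document}

\begin{abstract}
  We determine the dimensions in which descent to the field of moduli satisfies
  the local-global principle. A polarized abelian variety of dimension at most
  $3$ that has a model over every completion of a number field has a model over
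  that field. In every dimension $g \geq 4$ there is an explicit polarized
  abelian variety with models over $\RR$ and over all $\QQ_p$, but none over
  $\QQ$.

  For smooth hypersurfaces in $\PP^N$ and for endomorphisms of $\PP^N$, taken up
  to a change of coordinates, we show that the principle holds if and only if
  $N \leq 2$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a number field with algebraic closure $K$, and let $X$ be a geometric
object over $K$ that is isomorphic to each of its conjugates under
$\Gal(K|k)$. One says that $X$ has \emph{field of moduli} $k$. Such an object
need not have a model over $k$, and the easiest way to rule one out is to find a
completion $k_v$ over which there is none. The \emph{local-global problem} for
descent asks whether this test is complete: if $X$ has a model over every $k_v$,
must it have one over $k$?

The problem was first studied for covers of the line. D\`ebes and
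Douai~\cite{debes-douai}, answering a question of Dew, proved the principle for
$G$-covers over $\QQ$, and Couveignes and Ros~\cite{couveignes-ros} showed that
it fails for general covers. Couveignes and Hallouin~\cite{couveignes-hallouin}
then transported this failure to curves. By Torelli's theorem, the Jacobians of
their curves are counterexamples as well. These constructions produce objects of
large dimension, and they do not locate the point at which the principle breaks
down.

This paper locates that point for two classes of objects whose descent has been
much studied. The first consists of the polarized abelian varieties, where
obstructions were discovered by Shimura~\cite{shimura}. The second consists of
objects that live in a projective space $\PP^N$, namely smooth hypersurfaces and
dynamical systems, for which we refer to Silverman~\cite{silverman} and
Doyle--Silverman~\cite{doyle-silverman}. \emph{We prove that the principle holds
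for polarized abelian varieties of dimension $g$ exactly when $g \leq 3$, and for
hypersurfaces and endomorphisms of $\PP^N$ exactly when $N \leq 2$.} To our
knowledge, neither threshold had been determined before.

On the projective line the obstruction is a conic, so that the principle follows
from the Hasse--Minkowski theorem. This conic appears in Mestre's work on genus
$2$~\cite{mestre}. D\`ebes and Emsalem~\cite{debes-emsalem} showed that a curve
$X$ descends once the canonical model of $X/\Aut(X)$ has a rational point, and
Hidalgo~\cite{hidalgo} used the corresponding conic for rational maps. For
hyperelliptic curves, Lercier, Ritzenthaler and Sijsling~\cite[Sec.1.2]{lrs}
proved that such a point exists if and only if the curve has a hyperelliptic
equation over $k$. In higher dimension, Bresciani and
Vistoli~\cite{bresciani-vistoli} studied descent by means of twisted quotients.
The finite subgroups of $\PGL_3$ and of $\GL_3$ for which an obstruction can
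occur over some field were then classified by Bresciani~\cite{bresciani} and by
Bresciani--Yang~\cite{bresciani-yang}.

After some preliminaries in Section~\ref{sec:ext}, we prove the positive results
in Section~\ref{sec:small}. We show that a finite subgroup of $\PGL_3$ is either
diagonalizable or has a canonical orbit of odd cardinality in the plane. In the
second case the whole obstruction is once more a single conic, which comes from
the pencil of lines through a point of this orbit
(Proposition~\ref{prop:conic}). In the first case it is an abelian cohomology
class whose coefficients are too simple to violate the Hasse principle. The
outcome is Theorem~\ref{thm:small}. Besides the objects above, it also covers
plane curves as abstract curves and pointed varieties of dimension at most $3$.

Section~\ref{sec:four} contains the counterexample in dimension $4$
(Theorem~\ref{thm:four}). It is an abelian fourfold with field of moduli $\QQ$,
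with a polarization of type $(1,1,15,15)$, and with cyclic automorphism group of
order $8$. We build it from an elliptic curve given by an explicit point of
degree $4$ on the modular curve $X_0(15)$, and we compute its obstruction
exactly. In Section~\ref{sec:proj} we use its tangent space to obtain
counterexamples in $\PP^N$ for all $N \geq 3$ (Theorem~\ref{thm:proj}).
Section~\ref{sec:conc} lists some questions that we leave open.

Table~\ref{tab:summary} gives an overview, with the results of this paper in
\textbf{boldface}.

\begin{table}[htbp]
  \centering
  \renewcommand{\arraystretch}{1.15}
  {\small
  \begin{tabular}{|l|c|c|c|}
    \hline
    Objects & Condition & Principle & Reference \\ \hline\hline
    $G$-covers of the line & $k = \QQ$ & Holds & \cite{debes-douai} \\ \hline
    Covers, curves, Jacobians & - & Fails &
      \cite{couveignes-ros,couveignes-hallouin} \\ \hline
    Polarized abelian varieties & $g \leq 3$ & \textbf{Holds} &
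      Cor.\ \ref{cor:small} \\ \cline{2-4}
    of dimension $g$ & $g \geq 4$ & \textbf{Fails} &
      Thm.\ \ref{thm:four} \\ \hline
    Smooth hypersurfaces & $N = 1$ & Holds &
      Rem.\ \ref{rem:line} \\ \cline{2-4}
    and endomorphisms & $N = 2$ & \textbf{Holds} &
      Cor.\ \ref{cor:small} \\ \cline{2-4}
    of $\PP^N$ & $N \geq 3$ & \textbf{Fails} &
      Thm.\ \ref{thm:proj} \\ \hline
  \end{tabular}}\medskip
  \caption{The local-global principle for descent.\label{tab:summary}}
\end{table}

\subsection*{Notation}

Throughout, $k$ is a field of characteristic $0$ with algebraic closure $K$, and
$\Gamma = \Gal(K|k)$. Conjugation is written as a superscript, with
$X^{\sigma\tau} = (X^{\tau})^{\sigma}$. For $c \in k^*$ we define
$\chi_c : \Gamma \to \{0,1\}$ by $\tau(\sqrt{c}) = (-1)^{\chi_c(\tau)}\sqrt{c}$.
The cup product of $\chi_c$ and $\chi_{c'}$ is the quaternion class
$(c,c') \in H^2(k,\{\pm 1\}) \subset \Br(k)$. The dual of a finite
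$\Gamma$-module $G$ is $\Ghat = \Hom(G,K^*)$.

If $k$ is a number field, then for each place $v$ we embed $K$ in an algebraic
closure of $k_v$, and we let $\Gamma_v \subset \Gamma$ be the decomposition
group. A model over $k_v$ of an object over $K$ is a model of its base change
along this embedding. The group of everywhere locally trivial classes in
$H^i(k,M)$ is denoted by $\Sha^i(k,M)$.

\section{Descent extensions}\label{sec:ext}

We begin by putting our descent problems in a common form. The material in this
section is standard.

\begin{definition}\label{def:ext}
  A \emph{descent extension} over $k$ is an exact sequence of profinite groups
  \[
    1 \longrightarrow G \longrightarrow \Pi \longrightarrow \Gamma
    \longrightarrow 1
  \]
  with $G$ finite. A \emph{section} is a continuous homomorphism
  $\Gamma \to \Pi$ that lifts the identity. We say that $\Pi$ \emph{splits} if it
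  has a section.
\end{definition}

When we let $\Pi$ \emph{act} on a quasi-projective variety $Y$ over $K$, we
require that each element act semilinearly with respect to its image in $\Gamma$,
and that some open subgroup act through the Galois action on a model of $Y$ over
a finite extension of $k$. An action on a vector space by semilinear maps is
called a \emph{representation}. An action is \emph{faithful} if $G$ acts
faithfully.

By Weil's theorem~\cite{weil}, a section of $\Pi$ determines a model of $Y$ over
$k$. The quotient $Y/G$ carries an action of $\Gamma$ in any case, and so it has
a \emph{canonical model} $(Y/G)_0$ over $k$. The rational points of this model
are the $G$-orbits in $Y(K)$ that are stable under $\Pi$.

\begin{definition}\label{def:strict}
  Suppose that $\Pi$ acts on $\PP^N_K$. A section is \emph{strict} if the
  corresponding model of $\PP^N_K$ is isomorphic to $\PP^N_k$. By Ch\^atelet's
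  theorem, it is equivalent to ask that the image of the section fix a point.
\end{definition}

\begin{example}\label{ex:av}
  Let $(A,\lambda)$ be a polarized abelian variety over $K$ with field of moduli
  $k$. The pairs $(\varphi,\tau)$, where $\tau \in \Gamma$ and
  $\varphi : (A,\lambda)^{\tau} \to (A,\lambda)$ is an isomorphism, form a descent
  extension with kernel $G = \Aut(A,\lambda)$. It splits if and only if
  $(A,\lambda)$ has a model over $k$. The tangent space $\Lie(A)$ is a faithful
  representation.
\end{example}

\begin{example}\label{ex:proj}
  Let $X$ be a smooth hypersurface in $\PP^N_K$ of degree at least $3$, or an
  endomorphism of $\PP^N_K$ of degree at least $2$. We consider $X$ up to the
  action of $\PGL_{N+1}(K)$, which is by conjugation in the second case. Thus a
  \emph{model} of $X$ is an element of its orbit that has coefficients in $k$. The
  stabilizer $G$ of $X$ is finite (see~\cite{levy} for endomorphisms). If $X$ has
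  field of moduli $k$, then its stabilizer in $\PGL_{N+1}(K) \rtimes \Gamma$ is a
  descent extension that acts faithfully on $\PP^N_K$. It has a strict section if
  and only if $X$ has a model over $k$.
\end{example}

Suppose that $k$ is a number field. In both examples the schemes of isomorphisms
are finite, so no new isomorphisms appear over the algebraic closure of $k_v$.
The descent extension over $k_v$ is therefore the inverse image $\Pi_v$ of
$\Gamma_v$ in $\Pi$. Canonical models commute with this base change.

Our sections will be constructed by the argument of~\cite{debes-emsalem}, which
we use in the following form.

\begin{lemma}\label{lem:point}
  Let $\Pi$ act on an irreducible variety $Y$, and let $G_0$ be the kernel of the
  action of $G$. Suppose that the rational points of $(Y/G)_0$ are dense. Then
  there is a point $y \in Y(K)$ whose stabilizer in $\Pi$ is a descent extension
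  with kernel $G_0$. The hypothesis always holds if $Y \cong \AAb^1$.
\end{lemma}
\begin{proof}
  The points whose stabilizer in $G$ equals $G_0$ form a nonempty $G$-stable open
  set. Choose $y$ in this set above a rational point. Then $\Pi y = G y$, so the
  stabilizer of $y$ maps onto $\Gamma$. If $Y \cong \AAb^1$, then $(Y/G)_0$ is a
  form of the affine line in characteristic $0$, and hence isomorphic to
  $\AAb^1_k$.
\end{proof}

\begin{remark}\label{rem:line}
  Let $\Pi$ act faithfully on $\PP^1$. Then $\Pi$ has a strict section if and only
  if the conic $(\PP^1/G)_0$ has a rational point, exactly as for the
  hyperelliptic equations in~\cite[Sec.1.2]{lrs}. Indeed, a strict section gives a
  map from $\PP^1_k$ to this conic, and the converse is Lemma~\ref{lem:point}.
\end{remark}

\section{The local-global principle in small dimension}\label{sec:small}

The goal of this section is the following result.

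\begin{theorem}\label{thm:small}
  Let $\Pi$ be a descent extension over a number field $k$.
  \begin{enumerate}[(i)]
    \item Suppose that $\Pi$ has a faithful representation of dimension at most
      $3$, or a faithful action on $\PP^2$. If every $\Pi_v$ splits, then $\Pi$
      splits.
    \item Suppose that $\Pi$ acts faithfully on $\PP^N$ with $N \in \{1,2\}$. If
      every $\Pi_v$ has a strict section, then so does $\Pi$.
  \end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:small}
  Let $k$ be a number field, and let $X$ be one of the following objects over $K$,
  with field of moduli $k$:
  \begin{enumerate}[(i)]
    \item a polarized abelian variety of dimension at most $3$;
    \item a smooth hypersurface or an endomorphism as in Example~\ref{ex:proj},
      with $N \leq 2$;
    \item a smooth plane curve of degree at least $4$, considered as an abstract
      curve;
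    \item a smooth connected projective variety of dimension at most $3$ with a
      marked point, such that the pair has finitely many automorphisms.
  \end{enumerate}
  If $X$ has a model over every completion of $k$, then it has a model over $k$.
\end{corollary}
\begin{proof}
  For (i) and (ii), use Examples~\ref{ex:av} and~\ref{ex:proj}. In the other cases
  one defines $\Pi$ as in Example~\ref{ex:av}. In case (iii) it acts faithfully on
  $\PP^2$, because the plane embedding is unique up to a change of coordinates. In
  case (iv) the tangent space at the marked point is a faithful representation.
\end{proof}

To prove Theorem~\ref{thm:small}, we first isolate a situation in which the
obstruction is a conic. We then show that only diagonal groups fall outside it.
The field $k$ is arbitrary in these first two steps.

\subsection{Odd orbits}

\begin{definition}\label{def:odd}
  Let $\Pi$ act on $\PP^2$. An \emph{odd orbit} is a $G$-orbit in $\PP^2(K)$ that
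  has odd cardinality and is stable under $\Pi$.
\end{definition}

Let $P$ be a point of an odd orbit. Since $\Pi P = G P$, the stabilizer $\Pi_P$ is
a descent extension, with kernel $G_P$. It acts on the pencil
$Q \cong \PP^1$ of lines through $P$. We let $B_0$ be the canonical model of
$Q/G_P$, which is a conic over $k$.

\begin{proposition}\label{prop:conic}
  Suppose that $\Pi$ acts on $\PP^2$, either faithfully or through a faithful
  representation $V$ of dimension $3$. Let $P$ be a point of an odd orbit. Then
  the following are equivalent.
  \begin{enumerate}[(i)]
    \item $\Pi$ has a strict section.
    \item $\Pi$ splits.
    \item The conic $B_0$ has a $k$-rational point.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Clearly (i) implies (ii). Suppose that $s$ is a section. Through $s$, the group
  $\Gamma$ acts on the set $G P$ of odd cardinality, and so it has an orbit of odd
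  cardinality there. Hence there are an extension $k'|k$ of odd degree and an
  element $g \in G$ such that $s(\Gal(K|k'))$ fixes $gP$. Then $g^{-1} s g$ is a
  section of $\Pi_P$ over $k'$. The corresponding model of the plane has the
  rational point $P$. It is therefore $\PP^2_{k'}$, and the corresponding model of
  $Q$ is $\PP^1_{k'}$. This model maps to $B_0$, so $B_0(k')$ is nonempty. A conic
  with a point of odd degree has a rational point, which proves (iii).

  Now suppose that (iii) holds. We apply Lemma~\ref{lem:point} to the action of
  $\Pi_P$ on $Q$. This gives a line $L$ through $P$ and a descent extension
  $\Pi' \subset \Pi_P$ that preserves $L$ and whose kernel acts trivially on $Q$.
  Next we apply the lemma to the action of $\Pi'$ on
  $L \setminus \{P\} \cong \AAb^1$. We obtain a descent extension
  $\Pi'' \subset \Pi'$ whose kernel $G''$ acts trivially on both $Q$ and $L$.

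  An element of $G''$ acts on the tangent space at $P$ by a scalar, and this scalar
  is $1$ because $L$ is fixed pointwise. Having finite order, the element acts
  trivially on $\PP^2$. If $\Pi$ acts faithfully on $\PP^2$, then $G''$ is trivial
  and $\Pi''$ is the image of a section. Otherwise $G''$ acts on $V$ by scalars, and
  hence faithfully on the line in $V$ that corresponds to $P$. Applying
  Lemma~\ref{lem:point} to this line, we again obtain a section. In both cases the
  section fixes $P$, so it is strict.
\end{proof}

\begin{lemma}\label{lem:groups}
  Let $\Pi$ act on $\PP^2$, and let $\Gbar$ be the image of $G$ in $\PGL_3(K)$. If
  there is no odd orbit, then either $\Gbar$ is trivial, or $\Gbar$ is
  diagonalizable and has exactly three fixed points.
\end{lemma}
\begin{proof}
  The group $\Pi$ normalizes $\Gbar$, so it preserves every set that is canonically
  attached to $\Gbar$. Suppose first that $\Gbar$ is reducible. Outside the two
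  excluded cases, it has a unique isolated fixed point, which is an odd orbit.

  Suppose next that $\Gbar$ is primitive. By the classification
  in~\cite[Ch.V]{blichfeldt}, it is then $A_5$, $A_6$, $\PSL_2(\FF_7)$, or a
  subgroup of order $36$, $72$ or $216$ of the Hessian group
  $\FF_3^2 \rtimes \SL_2(\FF_3)$. In each of these groups the involutions form a
  single conjugacy class, and their number is odd. An involution of $\PP^2$ has a
  unique isolated fixed point, its \emph{center}. The centers of the involutions
  of $\Gbar$ therefore form an odd orbit.

  Finally, suppose that $\Gbar$ is irreducible and imprimitive. Then it permutes
  the vertices of some triangle $\Delta$ transitively. If there is only one such
  triangle, then its vertices form an odd orbit. So let $\Delta'$ be a second one,
  and let $D$ and $D'$ be the subgroups of $\Gbar$ that fix the vertices of
  $\Delta$ and of $\Delta'$. These are abelian normal subgroups whose quotients are
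  transitive subgroups of $S_3$. They are nontrivial, since irreducibility forces
  $\#\Gbar \geq 9$.

  A nontrivial normal subgroup of $\Gbar$ contained in $D$ fixes only the vertices
  of $\Delta$, for otherwise its unique isolated fixed point would be fixed by
  $\Gbar$. The same holds for $D'$, so $D \cap D' = 1$. Hence $D$ embeds in
  $\Gbar/D'$ as an abelian normal subgroup. It thus has order $3$, and so does $D'$.
  It follows that $H = D \times D'$ is the unique Sylow $3$-subgroup of $\Gbar$. In
  suitable coordinates, $H$ is generated by $\diag(1,\zeta_3,\zeta_3^2)$ and a
  cyclic permutation matrix, and its normalizer in $\PGL_3(K)$ is the Hessian
  group. The nine involutions of this normalizer are permuted by $\Pi$, and
  transitively by $H$. Their centers form an odd orbit.
\end{proof}

\subsection{Diagonal groups}

From now on $k$ is a number field. We recall a well-known vanishing result.

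\begin{lemma}\label{lem:sha}
  Let $M$ be a discrete $\Gamma$-module on which $\Gamma$ acts through a
  homomorphism to $S_3$. Then $\Sha^1(k,M) = 0$.
\end{lemma}
\begin{proof}
  Let $L|k$ be the extension cut out by this homomorphism. A class in
  $\Sha^1(k,M)$ restricts to a homomorphism $\Gal(K|L) \to M$, which vanishes by
  Chebotarev's theorem. The class is therefore inflated from
  $H^1(\Gal(L|k),M)$. As inflation is injective, it vanishes on every decomposition
  subgroup of $\Gal(L|k)$, and so on every cyclic subgroup. The Sylow subgroups of
  $\Gal(L|k)$ are cyclic, so the class is zero.
\end{proof}

We combine this with Poitou--Tate duality~\cite[Thm.I.4.10, Thm.I.4.20]{milne}.
For a finite module $G$, this duality pairs $\Sha^2(k,G)$ perfectly with
$\Sha^1(k,\Ghat)$. For a torus $S$ with character module $\widehat{S}$, it pairs
$\Sha^1(k,S)$ perfectly with
$\Sha^2(k,\widehat{S}) \cong \Sha^1(k,\widehat{S} \otimes \QQ/\ZZ)$.

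\begin{proof}[Proof of Theorem~\ref{thm:small}]
  Conics satisfy the Hasse principle, so the case $N = 1$ follows from
  Remark~\ref{rem:line}. By adding copies of $K$, we may suppose that a
  representation as in (i) has dimension exactly $3$. In all remaining cases $\Pi$
  then acts on $\PP^2$. If there is an odd orbit, then we apply
  Proposition~\ref{prop:conic} over $k$ and over each $k_v$, and the theorem
  follows from the Hasse principle for $B_0$. By Lemma~\ref{lem:groups}, we may
  therefore suppose that $G$ is diagonal.

  (i) The group $G$ is abelian, so $\Pi$ has a class in $H^2(k,G)$, which lies in
  $\Sha^2(k,G)$ by hypothesis. In the linear case, $\Ghat$ is generated by the at
  most three characters that occur in the representation, and $\Gamma$ permutes
  these. In the projective case, either $G$ is trivial or $\Gamma$ permutes the
  three fixed points of $G$, and $\Ghat$ is generated by the ratios of the three
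  diagonal entries. In both cases $\Gamma$ acts on $\Ghat$ through $S_3$. By
  Lemma~\ref{lem:sha} and duality we have $\Sha^2(k,G) = 0$.

  (ii) If $G$ is trivial, then the claim is the Hasse principle for Severi--Brauer
  surfaces. Otherwise, let $U$ be the complement of the three lines that join the
  fixed points of $G$. It is a torsor under the diagonal torus $T$, and $G$ acts
  freely on it. The canonical model of $U/G$ is a torsor under a $k$-form $S$ of
  $T/G$.

  This torsor has a rational point if and only if $\Pi$ has a strict section.
  Indeed, the stabilizer of a point of $U$ above a rational point is the image of a
  strict section, and conversely the rational points of $\PP^2_k$ are dense. The
  same equivalence holds over every $k_v$, so the class of the torsor lies in
  $\Sha^1(k,S)$. As $\Gamma$ acts on $\widehat{S}$ through $S_3$, this group
  vanishes by Lemma~\ref{lem:sha} and duality.
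\end{proof}

\section{An explicit obstruction in dimension four}\label{sec:four}

We now show that the bound in Corollary~\ref{cor:small}(i) cannot be improved.

\begin{theorem}\label{thm:four}
  For every $g \geq 4$ there is a polarized abelian variety of dimension $g$ over
  $\overline{\QQ}$ with field of moduli $\QQ$ that has models over $\RR$ and over
  every $\QQ_p$, but no model over $\QQ$.
\end{theorem}

The proof is organized as follows.
\begin{enumerate}[(i)]
  \item Section~\ref{sec:criterion} gives a criterion for a class with coefficients
    in a cyclic group of order $8$ to be locally trivial but nonzero.
  \item Section~\ref{sec:fourfold} attaches a polarized fourfold with this
    automorphism group to a point of $X_0(15)$, in such a way that the Atkin--Lehner
    involutions do not change the result.
  \item Section~\ref{sec:point} chooses the point, and
    Section~\ref{sec:obstruction} computes the obstruction.
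\end{enumerate}

\subsection{A reciprocity criterion}\label{sec:criterion}

The following lemma is a twisted form of the phenomenon behind Wang's
counterexample to Grunwald's theorem~\cite{wang}.

\begin{lemma}\label{lem:wang}
  Let $k$ be a number field and let $G$ be a cyclic $\Gamma$-module of order $8$.
  Let $\theta : \Gamma \to (\ZZ/8\ZZ)^*$ describe the action on $\Ghat$. Let
  $\beta \in H^2(k,G[2]) \subset \Br(k)$, and let $\iota(\beta)$ be its image in
  $H^2(k,G)$.
  \begin{enumerate}[(i)]
    \item If $v$ is a finite place with $\theta(\Gamma_v) \neq 1$, then
      $\iota(\beta)$ vanishes over $k_v$.
    \item Suppose that all the groups $\theta(\Gamma_v)$ are cyclic, and that
      $\beta$ ramifies at an odd number of the places $v$ with
      $\theta(\Gamma_v) = \{1,5\}$. Then $\iota(\beta) \neq 0$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We identify $\Ghat$ with $\ZZ/8\ZZ$. The sequences
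  \[
    0 \to G[2] \to G \to G/G[2] \to 0
    \quad \text{and} \quad
    0 \to 2\Ghat \to \Ghat \to \ZZ/2\ZZ \to 0
  \]
  are dual to one another.

  (i) The hypothesis implies that $H^0(k_v,\Ghat) \subset 2\Ghat$, so this group
  pairs trivially with $\iota(\beta)$. By local duality~\cite[Cor.I.2.3]{milne},
  the pairing between $H^2(k_v,G)$ and $H^0(k_v,\Ghat)$ is perfect.

  (ii) Suppose that $\iota(\beta) = 0$. Then $\beta$ is the coboundary of a class
  $y \in H^1(k,G/G[2])$. Hence $\beta = \pm y \cup \delta$ in $\Br(k)$, where
  $\delta \in H^1(k,2\Ghat)$ is the coboundary of $1 \in \ZZ/2\ZZ$. It is given by
  the cocycle $\tau \mapsto \theta(\tau) - 1$.

  Define $\epsilon(\tau) = 4$ if $\theta(\tau) \in \{5,7\}$, and
  $\epsilon(\tau) = 0$ otherwise. This is a homomorphism to the trivial module
  $4\Ghat$, and so a cocycle with values in $2\Ghat$. Consider its restriction to
  $\Gamma_v$. If $\theta(\Gamma_v) \subset \{1,3\}$, then it is zero. If
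  $\theta(\Gamma_v) = \{1,7\}$, then it is the coboundary of $2 \in 2\Ghat$. If
  $\theta(\Gamma_v) = \{1,5\}$, then it equals $\delta$. The reciprocity law for
  $\Br(k)$ now gives
  \[
    0 = \sum_v \inv_v(y \cup \epsilon)
      = \sum_{\theta(\Gamma_v) = \{1,5\}} \inv_v(\beta) = \frac{1}{2}
  \]
  in $\QQ/\ZZ$, a contradiction.
\end{proof}

\subsection{A family of polarized fourfolds}\label{sec:fourfold}

Let $R = \ZZ[\zeta]$ with $\zeta^4 = -1$, and let $\sigma_j$ be the automorphism
$\zeta \mapsto \zeta^j$ of $R$. We write $\bar{x} = \sigma_7(x)$. We give $R$ the
inner product $\langle x,y \rangle = \frac{1}{4}\operatorname{Tr}(x\bar{y})$, for
which $1,\zeta,\zeta^2,\zeta^3$ is an orthonormal basis. Consider the elements
\[
  \pi_3 = 1 + \zeta + \zeta^3 = 1 + \sqrt{-2}, \qquad
  \pi_5 = 2 + \zeta^2 = 2 + \sqrt{-1},
\]
which satisfy $\pi_p\bar{\pi}_p = p$. The automorphism $\sigma_5$ fixes $\pi_5$
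and sends $\pi_3$ to $\bar{\pi}_3$, while $\sigma_3$ fixes $\pi_3$ and sends
$\pi_5$ to $\bar{\pi}_5$. We define additive endomorphisms of $R$ by
\[
  \gamma_3(x) = \pi_3\,\sigma_5(x), \qquad \gamma_5(x) = \pi_5\,\sigma_3(x).
\]
Writing $\zeta$ also for multiplication by $\zeta$, we have
\begin{equation}\label{eq:gamma}
  \gamma_3^2 = 3, \quad \gamma_5^2 = 5, \quad
  \gamma_3\gamma_5 = \gamma_5\gamma_3, \quad
  \gamma_3\zeta = \zeta^5\gamma_3, \quad \gamma_5\zeta = \zeta^3\gamma_5 .
\end{equation}
Put $\gamma_1 = 1$ and $\gamma_{15} = \gamma_3\gamma_5$. Then $\gamma_d$
multiplies the inner product by $d$.

Let $E$ be an elliptic curve over $K$ with a cyclic subgroup $C$ of order $15$.
The inner product gives $E \otimes R \cong E^4$ its product polarization
$\lambda_0$. We define
\[
  A(E,C) = (E \otimes R) \, / \, \pi_3\pi_5\,(C \otimes R).
\]
For a prime $p$, let $T_p$ be the Tate module of $E$, and let
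$T'_p \supset T_p$ be that of $E/C$. Write $R_p = R \otimes \ZZ_p$. The Tate module
of $A(E,C)$ is $T_p \otimes R_p$ if $p \nmid 15$. For $p \in \{3,5\}$, choose a
basis $e_1,e_2$ of $T_p$ such that $e_1/p, e_2$ is a basis of $T'_p$. Then the Tate
module is
\begin{equation}\label{eq:lattice}
  T_p \otimes R_p + T'_p \otimes \pi_p R_p
  = \bigl( (e_1/p) \otimes \pi_p R_p \bigr) \oplus \bigl( e_2 \otimes R_p \bigr).
\end{equation}
The Weil pairing of $15\lambda_0$ is integral on these lattices. Hence
$15\lambda_0$ descends to a polarization of $A(E,C)$, and we always equip
$A(E,C)$ with this polarization. It has type $(1,1,15,15)$, because
$R/\pi_p R \cong (\ZZ/p\ZZ)^2$. The construction commutes with Galois conjugation.

\begin{lemma}\label{lem:aut}
  If $\End(E) = \ZZ$, then the automorphism group of the polarized abelian variety
  $A(E,C)$ is cyclic of order $8$, generated by $1 \otimes \zeta$.
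\end{lemma}
\begin{proof}
  An automorphism has the form $1 \otimes g$, where $g$ is an isometry of
  $R \otimes \QQ$. By~\eqref{eq:lattice}, the isometries that occur are those that
  preserve $R$, $\pi_3 R$ and $\pi_5 R$. These include the powers of $\zeta$. The
  shortest vectors of the three lattices are the $\zeta^j$, the $\zeta^j\pi_3$ and
  the $\zeta^j\pi_5$. In particular $g$ permutes the $\zeta^j$, and we may suppose
  that $g(1) = 1$.

  If $g(\zeta^i) = \zeta^j$, then $g(\zeta^i\pi_5) = 2\zeta^j + g(\zeta^{i+2})$ is a
  shortest vector of $\pi_5 R$. This forces $g(\zeta^{i+2}) = \zeta^{j+2}$. Thus $g$
  fixes $\zeta^2$, and $g(\pi_3) = 1 + \zeta^j + \zeta^{j+2}$, where
  $g(\zeta) = \zeta^j$ with $j$ odd. The only shortest vectors of $\pi_3 R$ that are
  orthogonal to $\zeta^2$ are $\pm\pi_3$. Hence $j = 1$, and $g$ is the identity.
\end{proof}

For $d \mid 15$, let $\mu_d : E \to E/C[d]$ be the quotient map. The Atkin--Lehner
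involution $w_d$ sends $(E,C)$ to the pair $(E/C[d], \mu_d(E[d] + C))$.

\begin{lemma}\label{lem:AL}
  The quasi-isogeny $\mu_d^{-1} \otimes \gamma_d$ is an isomorphism of polarized
  abelian varieties from $A(w_d(E,C))$ to $A(E,C)$.
\end{lemma}
\begin{proof}
  It respects the polarizations, because its two factors multiply the pairings by
  $1/d$ and by $d$. To compare the Tate modules, we identify the rational Tate
  modules of $E$ and $E/C[d]$ by means of $\mu_d$.

  If $p \nmid d$, then $w_d$ does not change $(T_p,T'_p)$. Moreover $\gamma_d$ maps
  $R_p$ onto itself, and it maps $\pi_p R_p$ onto itself when $p \in \{3,5\}$. If
  $p \mid d$, then $w_d$ replaces $(T_p,T'_p)$ by $(T'_p,p^{-1}T_p)$. In this case
  $\gamma_d(R_p) = \pi_p R_p$ and $\gamma_d(\pi_p R_p) = pR_p$. Therefore
  $1 \otimes \gamma_d$ maps $T'_p \otimes R_p + p^{-1}T_p \otimes \pi_p R_p$ onto
  the lattice~\eqref{eq:lattice}.
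\end{proof}

\subsection{A point on $X_0(15)$}\label{sec:point}

In the rest of the paper we take $k = \QQ$. By Lemma~\ref{lem:AL}, the fourfold
$A(E,C)$ has field of moduli $\QQ$ as soon as $(E,C)$ lies above a rational point of
$X_0(15)/W$, where $W = \{w_1,w_3,w_5,w_{15}\}$. Such points parametrize
$\QQ$-curves; see Elkies~\cite{elkies}. We recall the classical coordinates on this
quotient. In terms of the Dedekind eta function, put
\begin{align*}
  t &= \left( \frac{\eta(z)\eta(5z)}{\eta(3z)\eta(15z)} \right)^2
     = q^{-1} - 2 - q + \dots, \\
  u &= \left( \frac{\eta(3z)\eta(5z)}{\eta(z)\eta(15z)} \right)^3
     = q^{-1} + 3 + 9q + \dots .
\end{align*}
These are functions of degree $2$ on $X_0(15)$, defined over $\QQ$. The poles of $t$
are the cusps $\infty$ and $w_5\infty$, and those of $u$ are $\infty$ and
$w_{15}\infty$. Each function vanishes at the two remaining cusps.

The involutions $w_5$ and $w_{15}$ have non-cuspidal fixed points at which $\mu_d$ is
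identified with a complex multiplication by $\sqrt{-d}$. (For $d = 5$ this uses that
$3$ splits in $\QQ(\sqrt{-5})$.) Since $w_5$ preserves the divisor of $t$ and has such a
fixed point, it fixes $t$. The transformation law of $\eta$ shows that $w_{15}$ fixes
$u$ and sends $t$ to $9/t$. Hence $s = t + 9/t$ is a coordinate on $X_0(15)/W$.
Furthermore, $w_5$ sends $u$ to $c/u$ for some constant $c$, and $u + c/u$ is a
$W$-invariant function with the same poles as $s$. Comparing expansions gives $c = -1$
and Ramanujan's identity~\cite[Ch.25]{berndt}
\begin{equation}\label{eq:ramanujan}
  u - \frac{1}{u} = t + \frac{9}{t} + 5 .
\end{equation}

Let $x$ be a point with $s(x) = 141$. By~\eqref{eq:ramanujan} we have
\[
  t(x) = \frac{141 \pm 63\sqrt{5}}{2}, \qquad u(x) = 73 \pm \sqrt{5330},
\]
where $5330 = 5 \cdot 1066$ and $1066 = 2 \cdot 13 \cdot 41$. So $x$ is not a cusp, its
residue field is $M = \QQ(\sqrt{5},\sqrt{1066})$, and its four conjugates form a single
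$W$-orbit. Write $x^{\tau} = w_{d(\tau)}x$. Then $\tau$ fixes $t(x)$ exactly when
$d(\tau) \in \{1,5\}$, and it fixes $u(x)$ exactly when $d(\tau) \in \{1,15\}$. In other
words,
\begin{equation}\label{eq:d}
  d(\tau) = 3^{a(\tau)}5^{b(\tau)}, \qquad
  \text{where } a = \chi_5 \text{ and } b = \chi_{1066}.
\end{equation}
From now on, $(E,C)$ is a pair over $K$ that represents $x$.

\begin{lemma}\label{lem:noCM}
  We have $\End(E) = \ZZ$.
\end{lemma}
\begin{proof}
  Suppose that $\End(E)$ is an order of discriminant $D$ in an imaginary quadratic field
  $F$. The order $\ZZ + 15\End(E)$ preserves $C$. By the theory of complex
  multiplication, $x$ is defined over the ring class field of this order, which is
  unramified outside $15D$. Since $13$ ramifies in $M$, it divides $D$.

  Up to finitely many exceptions, the primes that split completely in the ring class field
  $F(j(E))$ are those represented by the principal form of discriminant
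  $D$~\cite[\S 9]{cox}. They are squares modulo $13$, so
  $\sqrt{13} \in F(j(E)) \subset FM$. But the maximal real subfield of $FM$ is $M$, which
  does not contain $\sqrt{13}$.
\end{proof}

\subsection{The obstruction}\label{sec:obstruction}

Let $A = A(E,C)$. By the preceding lemmata, $A$ has field of moduli $\QQ$, and its descent
extension $\Pi$ has kernel $G = \langle \zeta \rangle$. To find the class of $\Pi$, we
evaluate the cocycle that Ribet~\cite{ribet} attached to a $\QQ$-curve. The result agrees
with Quer's formula~\cite{quer} for the sign of this cocycle.

\begin{proposition}\label{prop:class}
  An element $\tau \in \Gamma$ acts on $G$ by raising to the power
  $5^{a(\tau)}3^{b(\tau)}$. The class of $\Pi$ in $H^2(\QQ,G)$ is $\iota(\beta)$, where
  \[
    \beta = (3,5) + (5,1066).
  \]
\end{proposition}
\begin{proof}
  The space of cusp forms of weight $2$ and level $15$ is spanned by
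  $\eta(z)\eta(3z)\eta(5z)\eta(15z)$. This form has rational coefficients and no zeros in
  the upper half plane. It therefore assigns to every pair $(E,C)$ a nonzero element
  $\xi(E,C)$ of $H^0(E,\Omega^1)^{\otimes 2}$, compatibly with isomorphisms and with
  conjugation. The rule $(E,C) \mapsto \mu_d^*\,\xi(w_d(E,C))$ is again a cusp form, and so
  it equals $c_d\,\xi$ for a constant $c_d$. Evaluation at the fixed points from
  Section~\ref{sec:point} gives $c_5 = -5$ and $c_{15} = -15$. Since $c_{15} = c_3 c_5$, we
  have $c_3 = 3$.

  Choose a differential $\omega$ on $E$ with $\omega^2 = \xi(E,C)$. Fix square roots of $3$
  and $-5$ in $K$, and put $r_{\tau} = (\sqrt{3})^{a(\tau)}(\sqrt{-5})^{b(\tau)}$, so that
  $r_{\tau}^2 = c_{d(\tau)}$. Composing $\mu_{d(\tau)}$ with one of the two isomorphisms
  $w_{d(\tau)}(E,C) \to (E,C)^{\tau}$, we obtain an isogeny $\nu_{\tau} : E \to E^{\tau}$
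  such that $\nu_{\tau}^*\,\omega^{\tau} = r_{\tau}\,\omega$. By Lemma~\ref{lem:AL}, the maps
  \[
    \varphi_{\tau} = \nu_{\tau}^{-1} \otimes \gamma_{d(\tau)} : A^{\tau} \longrightarrow A
  \]
  are isomorphisms of polarized abelian varieties. They define a continuous set-theoretic
  section of $\Pi$. The first statement now follows from the last two relations
  in~\eqref{eq:gamma}.

  Let $\sigma,\tau \in \Gamma$. By comparing the effect on differentials, we see that
  $\nu_{\tau}^{\sigma}\,\nu_{\sigma} = \kappa\,\nu_{\sigma\tau}$, where
  \[
    \kappa = \frac{r_{\sigma}\,\sigma(r_{\tau})}{r_{\sigma\tau}}
    = (-1)^{\chi_3(\sigma)a(\tau) + \chi_{-5}(\sigma)b(\tau)} \,
      3^{a(\sigma)a(\tau)} \, (-5)^{b(\sigma)b(\tau)} .
  \]
  On the other hand, \eqref{eq:gamma} gives
  $\gamma_{d(\sigma)}\gamma_{d(\tau)} =
  3^{a(\sigma)a(\tau)}\,5^{b(\sigma)b(\tau)}\,\gamma_{d(\sigma\tau)}$. Hence
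  \[
    \varphi_{\sigma}\,\varphi_{\tau}^{\sigma}
    = (-1)^{\chi_3(\sigma)a(\tau) + \chi_{-5}(\sigma)b(\tau) + b(\sigma)b(\tau)}\,
      \varphi_{\sigma\tau} .
  \]
  By~\eqref{eq:d}, this sign is a cocycle for $(3,5) + (-5,1066) + (1066,1066)$. That class
  equals $\beta$, because $(1066,1066) = (-1,1066)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
  The cyclotomic character modulo $8$ is $5^{\chi_{-2}}3^{\chi_{-1}}$. By
  Proposition~\ref{prop:class}, the action of $\Gamma$ on $\Ghat$ is therefore given by
  \[
    \theta = 5^{\chi_{-10}}\,3^{\chi_{-1066}} .
  \]
  This character cuts out the field $\QQ(\sqrt{-10},\sqrt{-1066})$, whose third quadratic
  subfield is $\QQ(\sqrt{2665})$. The primes that ramify in this field are $2$, $5$, $13$ and
  $41$. The class $(3,5)$ ramifies exactly at $3$ and $5$, and the class $(5,1066)$ exactly at
  $2$ and $13$. The local data at all these primes are as follows.
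  \begin{center}
    \medskip
    \renewcommand{\arraystretch}{1.15}
    \begin{tabular}{|c|c|c|c|}
      \hline
      $p$ & Square in $\QQ_p$ among $-10$, $-1066$, $2665$ &
        $\theta(\Gamma_p)$ & $\inv_p(\beta)$ \\ \hline\hline
      $2$  & $2665 \equiv 1 \bmod 8$    & $\{1,7\}$ & $1/2$ \\
      $3$  & $2665 \equiv 1 \bmod 3$    & $\{1,7\}$ & $1/2$ \\
      $5$  & $-1066 \equiv 2^2 \bmod 5$ & $\{1,5\}$ & $1/2$ \\
      $13$ & $-10 \equiv 4^2 \bmod 13$  & $\{1,3\}$ & $1/2$ \\
      $41$ & $-10 \equiv 20^2 \bmod 41$ & $\{1,3\}$ & $0$   \\ \hline
    \end{tabular}
    \medskip
  \end{center}
  At every other place, including the real one, $\beta$ is trivial and $\theta(\Gamma_v)$ is
  cyclic.

  Lemma~\ref{lem:wang}(i) shows that $\iota(\beta)$ vanishes over every completion, so $A$ has
  a model over every completion. The prime $5$ is the only place at which $\beta$ ramifies and
  $\theta(\Gamma_v) = \{1,5\}$. By Lemma~\ref{lem:wang}(ii) we have $\iota(\beta) \neq 0$, so
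  $A$ has no model over $\QQ$. This proves the theorem for $g = 4$.

  For $g > 4$, choose an elliptic curve $E_0$ over $\QQ$ with complex multiplication, and give
  $A \times E_0^{g-4}$ the product polarization. This variety has field of moduli $\QQ$ and a
  model over every completion. Its subvariety $A$ is generated by the elliptic subcurves without
  complex multiplication. A model of the product over $\QQ$ would therefore restrict to a model
  of $A$.
\end{proof}

\begin{remark}
  The primes $2$, $3$, $5$ and $13$ do not split in $\QQ(\sqrt{2})$, so this field splits
  $\beta$. Hence $A$ does have a model over $\QQ(\sqrt{2})$. Since $\iota(\beta)$ has order $2$,
  there is no model over a number field of odd degree.
\end{remark}

\section{Counterexamples in projective space}\label{sec:proj}

The extension from the previous section also shows that Corollary~\ref{cor:small}(ii) is sharp.

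\begin{theorem}\label{thm:proj}
  Let $N \geq 3$ and $d \geq 16((N+1)^2 + 1)$. If $d \equiv 0 \bmod 8$, then there is a smooth
  hypersurface of degree $d$ in $\PP^N_{\overline{\QQ}}$ with field of moduli $\QQ$ that has a
  model over every completion of $\QQ$, but none over $\QQ$. If $d \equiv 1 \bmod 8$, then there
  is an endomorphism of $\PP^N_{\overline{\QQ}}$ of degree $d$ with the same properties.
\end{theorem}

Let $\Pi$ be the descent extension of the fourfold $A$, and consider the faithful representation
$V = \Lie(A) \oplus K^{N-3}$. Let $Z$ be the subgroup of $G$ that acts by scalars. Then $\Pi/Z$
is a descent extension that acts faithfully on the space $\PP(V) \cong \PP^N$ of lines in $V$.
We first determine its strict sections, and then realize it as in Example~\ref{ex:proj}.

\begin{lemma}\label{lem:lift}
  Over $\QQ$, and over each of its completions, $\Pi/Z$ has a strict section if and only if $\Pi$
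  splits.
\end{lemma}
\begin{proof}
  A section of $\Pi$ fixes a basis of $V$ by Hilbert's Theorem 90, so it induces a strict section
  of $\Pi/Z$. Conversely, the inverse image in $\Pi$ of a strict section is a descent extension
  with kernel $Z$ that preserves a line in $V$. As $Z$ acts faithfully on this line,
  Lemma~\ref{lem:point} gives a section of $\Pi$.
\end{proof}

Let $d$ be as in Theorem~\ref{thm:proj}. If $d \equiv 0 \bmod 8$, then we let $\mathcal{F}$ be the
space of $G$-invariant forms of degree $d$ on $V$. If $d \equiv 1 \bmod 8$, then we let
$\mathcal{F}$ be the space of $G$-equivariant homogeneous polynomial maps $V \to V$ of degree $d$.

\begin{lemma}\label{lem:generic}
  There is a nonempty open subset of $\mathcal{F}$ whose elements define smooth hypersurfaces,
  resp.\ endomorphisms, with stabilizer $G/Z$ in $\PGL(V)$.
\end{lemma}
\begin{proof}
  Choose coordinates $x_0,\dots,x_N$ in which $G$ is diagonal. Then $\mathcal{F}$ contains
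  $\sum x_i^d$, resp.\ $(x_0^d,\dots,x_N^d)$. So the elements that define a smooth hypersurface,
  resp.\ an endomorphism, form a nonempty open set. An automorphism of the object defined by $f$
  can be lifted to some $g \in \GL(V)$ such that
  \begin{equation}\label{eq:fixed}
    f \circ g = f, \qquad \text{resp.} \qquad f \circ g = g \circ f .
  \end{equation}
  Let $m = (N+1)^2 + 1$. We claim that for each $g \notin K^* G$, condition~\eqref{eq:fixed}
  defines a subspace of $\mathcal{F}$ of codimension at least $m$. Since $m > \dim \GL(V)$, the
  union of these subspaces is then not dense, and the lemma follows.

  Choose general vectors $v_1,\dots,v_m$. As $g \notin K^* G$, the $2m$ vectors $v_i$ and $g v_i$
  define points of $\PP(V)$ that lie in distinct free orbits of $G/Z$. Together these orbits have
  at most $16m \leq d$ points. Let $v$ be one of the $2m$ vectors. Then there is a form $f_0$ of
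  degree $d$ with $f_0(v) = 1$ that vanishes at all the other points of these orbits. The sum
  \[
    \sum_{h \in G} f_0(hx), \qquad \text{resp.} \qquad
    \sum_{h \in G} f_0(hx)\,h^{-1}w \quad (w \in V),
  \]
  belongs to $\mathcal{F}$. Its value at $v$ is $\#Z$, resp.\ $\#Z \cdot w$, and it vanishes at the
  other $2m - 1$ vectors. So the elements of $\mathcal{F}$ take arbitrary values at the $2m$
  vectors. Evaluating~\eqref{eq:fixed} at $v_1,\dots,v_m$ thus gives at least $m$ independent
  conditions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:proj}]
  The group $\Pi/G = \Gamma$ acts semilinearly on $\mathcal{F}$. Its fixed vectors form a
  $\QQ$-structure on $\mathcal{F}$, so they are Zariski dense. Choose a fixed vector in the open
  set of Lemma~\ref{lem:generic}, and let $X$ be the object that it defines. Then $X$ has field of
  moduli $\QQ$. Its descent extension contains $\Pi/Z$ and has the same kernel, so the two are
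  equal. By Section~\ref{sec:obstruction}, every $\Pi_v$ splits and $\Pi$ does not. We conclude by
  Lemma~\ref{lem:lift} and Example~\ref{ex:proj}.
\end{proof}

\section{Conclusions and remaining questions}\label{sec:conc}

For polarized abelian varieties and for objects in projective space, the local-global principle
breaks down at the same point, namely when the underlying vector space reaches dimension $4$. Below
this dimension, the obstruction is either a conic or a class governed by a permutation action on at
most three characters. In dimension $4$, the Galois group can permute four characters through a
Klein four-group, and this already produces obstructions that no completion detects.

Several finer questions are not answered here. First, our fourfold is not principally polarized. The
smallest dimension of a principally polarized counterexample is at least $4$ by
Corollary~\ref{cor:small} and finite by~\cite{couveignes-hallouin}, but we do not know its value.
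Second, the fourfold is isogenous to a power of an elliptic curve, and it would be interesting to
have a simple one. Finally, we have made no attempt to minimize the degrees in
Theorem~\ref{thm:proj}. For a given $N \geq 3$, it remains to determine exactly in which degrees the
principle fails.

\end{document}
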